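\documentclass[a4paper, reqno]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand\eps{\varepsilon}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\SL{\operatorname{SL}_2}
\newcommand\mn{\mathsf{n}}
\newcommand\ma{\mathsf{a}}
\newcommand\mw{\mathsf{w}}
\newcommand\one{\mathbf{1}}
\newcommand\mat[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\begin{document}

\title[Shifted convolutions without spectral theory]{The shifted convolution of $d_k(n)$ and $d(n)$ without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of Topacogullari's asymptotic formula for $\sum_{n \leq x} d_k(n) d(n + h)$, with a smaller error term and in a longer range of $h$.
  The deepest results used are Weil's bound for Kloosterman sums and the classical large sieve.
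\end{abstract}

\maketitle

\section{Introduction}

Let $d_k(n)$ count the ordered factorizations of $n$ into $k$ positive integers, and write $d = d_2$.
This paper is about the sums
\[ D_k^+(x, h) := \sum_{n \leq x} d_k(n) d(n + h) \quad \text{and} \quad D_k^-(x, h) := \sum_{n \leq x} d_k(n + h) d(n), \qquad h \geq 1. \]

For $k = 2$ and $k = 3$ we refer to Motohashi \cite{Mot94} and Topacogullari \cite{Top16}.
For $k \geq 4$, asymptotic formulas of increasing precision were found by Linnik \cite{Lin63}, Motohashi \cite{Mot76, Mot80}, and Fouvry and Tenenbaum \cite{FT85}.
Drappeau \cite{Dra17} was the first to save a power of $x$.
Building on ideas of Bykovski{\u\i} and Vinogradov \cite{BV87}, Topacogullari \cite[Theorem 1.1]{Top18} then proved that
\begin{equation} \label{eqn: Topacogullari}
  D_k^\pm(x, h) = x P_{k, h}(\log x) + O\Big( x^{1 - \frac4{15k - 9} + \eps} + x^{\frac{56}{57} + \eps} \Big) \quad \text{for} \quad h \ll x^\frac{15}{19},
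\end{equation}
with a polynomial $P_{k, h}$ of degree $k$.
His proof uses Voronoi summation, the Kuznetsov formula, the spectral large sieve and bounds for exceptional eigenvalues.
It also needs an asymptotic formula for $\sum_b d(a_1 b + h) d(a_2 b + h)$, which occupies a separate paper \cite{Top17}.

More recently, Lau \cite{Lau25} replaced this last ingredient by a spectral counting theorem of Grimmelt and Merikoski \cite{GM24}, and obtained for smoothly weighted sums a power saving independent of $k$.
A preprint of Walsh \cite{Wal26} gives the leading term of $\sum_{n \leq x} d_k(n) d_l(n + h)$ for all fixed $k$, $l$ and $h$, without a power saving.
To our knowledge, every proof of a power saving for general $k$ has so far relied on the spectral theory of automorphic forms.
We prove the following result without it.

\begin{thm} \label{thm: main theorem}
  For $k \geq 4$ and integers $1 \leq h \ll x^\frac{47}{48}$ we have
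  \[ D_k^\pm(x, h) = x P_{k, h}(\log x) + O_{k, \eps}\Big( x^{1 - \frac2{5k} + \eps} + x^{\frac{47}{48} + \eps} \Big), \]
  with a polynomial $P_{k, h}$ of degree $k$ that depends only on $k$ and $h$.
\end{thm}

This contains \eqref{eqn: Topacogullari}, since $\frac2{5k} > \frac4{15k - 9}$ and $\frac{15}{19} < \frac{47}{48} < \frac{56}{57}$.
By partial summation it also gives the smoothed version \cite[Theorem 1.2]{Top18}, with the value $\theta = \frac7{64}$ admitted there.
The proof quotes four classical results, each stated where it is used: the elementary estimate in the Piltz divisor problem, the P\'olya--Vinogradov inequality, the large sieve, and Weil's bound.

The plan is as follows.
We expand $d(m)$ into Ramanujan sums $c_q(m)$ with $q \leq 2\sqrt m$, and cut the expansion at $q = x^{1/2 - \delta}$.
The moduli below the cut are within reach of the large sieve, and they produce the whole main term.
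The moduli above the cut form sequences $\lambda(m)$ for which only upper bounds are needed, so no main terms have to be computed and matched after the Cauchy--Schwarz inequality.

These sequences resemble the coefficients of a cusp form: their generating function is the restriction to a closed horocycle of an automorphic function of size $O(x^\delta)$.
Consequently the sum
\[ \sum_b \lambda(a_1 b + h) \lambda(a_2 b + h) \]
is a Fourier coefficient of a nearly bounded function on a congruence quotient of $\SL(\R)$, whether or not $a_1$ and $a_2$ are coprime.
Such a coefficient is essentially an inner product with a Poincar\'e series.
We bound it by the product of the two norms, and estimate the norm of the Poincar\'e series by Weil's bound.
The resulting estimate, Lemma \ref{lemma: correlation}, replaces both \cite{Top17} and the application of the Kuznetsov formula in \cite{Top18}.

Several of these steps are borrowed.
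The large sieve was applied to this problem in \cite{Mot76}.
Expansions like \eqref{eqn: expansion} appear in the work of Duke, Friedlander and Iwaniec \cite{DFI94} and of Young \cite{You11}.
The reduction to binary correlations by Cauchy--Schwarz is that of \cite{BV87, Top18}, and we group the variables much as in \cite{Lau25}.
Writing a shifted convolution as an inner product with a Poincar\'e series goes back to Selberg \cite{Sel65}.
For the use of general smooth functions on the group see Blomer and Harcos \cite{BH08} and Venkatesh \cite{Ven10}, and for a different non-spectral treatment of the inner product see Leung and Young \cite{LY25}.
Our way of bounding it is related to \cite{DFI95, GM24}, where Cauchy--Schwarz is applied to a spectral expansion that is then reversed.

\section{Proof of Theorem \ref{thm: main theorem}}

Implied constants may depend on $k$ and $\eps$, and the value of $\eps$ may change from line to line.
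We write $e(t) = e^{2\pi i t}$, and use without comment the divisor bound and the estimates
\[ |c_q(n)| \leq (q, n) \quad \text{and} \quad \sum_{1 \leq n \leq N} (q, n) \leq N d(q). \]
Set
\[ \delta := \frac1{48}, \qquad R := x^{\frac12 - \delta}, \qquad \mathcal E := x^{1 - \frac2{5k}} + x^{1 - \delta}. \]
From now on $h$ is an integer of either sign with $1 \leq |h| \leq x/2$.
We will show that
\begin{equation} \label{eqn: dyadic}
  \sum_{x < n \leq 2x} d_k(n) d(n + h) = \int_x^{2x} \tilde P(\log t) \, dt + O\big( x^\eps ( \mathcal E + |h| ) \big),
\end{equation}
where $\tilde P$ has degree $k$, depends only on $k$ and $|h|$, and has coefficients $O(|h|^\eps)$.

This implies the theorem.
Indeed, $D_k^-(x, h) = \sum_{h < n \leq x + h} d_k(n) d(n - h)$ for $h > 0$, so for either sign we can add up \eqref{eqn: dyadic} at $x/2, x/4, \ldots$, stopping before these numbers fall below $2|h|$.
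The $O(|h|)$ omitted terms and the omitted part of $\int_0^x \tilde P(\log t) \, dt =: x P_{k, h}(\log x)$ contribute $O(|h| x^\eps)$.

\subsection{Splitting the two divisor functions}

Fix a smooth $\eta : (0, \infty) \to [0, 1]$ with $\eta(t) + \eta(1/t) = 1$ and $\eta(t) = 0$ for $t \geq 2$.
Then $d(m) = 2 \sum_{c \mid m} \eta(c / \sqrt m)$.
Inserting
\begin{equation} \label{eqn: divisibility}
  \one_{c \mid m} = \frac1c \sum_{q \mid c} c_q(m)
\end{equation}
and writing $c = ql$, we get
\begin{equation} \label{eqn: expansion}
  d(m) = \sum_{q \geq 1} \frac{c_q(m)}q \, \omega\Big( \frac q{\sqrt m} \Big), \qquad \omega(t) := 2 \sum_{l \geq 1} \frac{\eta(lt)}l.
\end{equation}
The function $\omega$ vanishes for $t \geq 2$, and with Euler's constant $\gamma_0$ we have
\begin{equation} \label{eqn: omega}
  \omega(t) = 2\gamma_0 - 2\log t + O(t), \qquad t^j \omega^{(j)}(t) \ll_j 1 \quad \text{for} \quad j \geq 1.
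\end{equation}
The first formula follows from $\omega(t) = -2 \int \eta'(z) \sum_{l \leq z/t} l^{-1} \, dz$, because $\int \eta'(z) \log z \, dz = 0$ by symmetry.
In the second, only the terms with $lt \asymp 1$ contribute.

For $1 \ll Q \ll X^{1/2}$, we say that a sequence $\lambda : \Z \to \R$ is \emph{of type $(Q, X)$} if
\[ \lambda(m) = \sum_{q \geq 1} \frac{c_q(m)}q \, V\Big( \frac qQ, \frac mX \Big), \]
where $V$ is smooth and supported in a fixed compact subset of $(0, \infty)^2$, and its partial derivatives of each order $j \geq 0$ are $O_j(1)$.
Such a sequence is supported on $m \asymp X$ and satisfies $\lambda(m) \ll d(m)$.
It is also of type $(Q, X')$ whenever $X' \asymp X$.

The function $u(t) := \eta(t) - \eta(2t)$ is supported in $[1/4, 2]$, and
\begin{equation} \label{eqn: partition}
  \eta(2t) + \sum_{j \geq 0} u(t / 2^j) = 1 \quad \text{for} \quad t > 0.
\end{equation}
We insert this with $t = q/R$ into \eqref{eqn: expansion}.
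For $x/2 \leq m \leq 5x/2$ this gives
\[ d(m) = d^\sharp(m) + \log x \sum_{Q = 2^j R \ll \sqrt x} \lambda_Q(m), \qquad d^\sharp(m) := \sum_{q \leq R} \frac{c_q(m)}q \, \eta\Big( \frac{2q}R \Big) \omega\Big( \frac q{\sqrt m} \Big). \]
Here $\lambda_Q$ is of type $(Q, x)$ by \eqref{eqn: omega}, its weight $V(s, t)$ being $u(s) \omega(Qs / \sqrt{xt}) / \log x$ times a fixed smooth cutoff in $t$.

The next lemma collects the three estimates we need.
The first concerns $d^\sharp$, and the other two concern the $\lambda_Q$.

\begin{lemma} \label{lemma: main lemma}
  We have
  \begin{equation} \label{eqn: first estimate}
    \sum_{q \leq R} \frac1q \max_{y \leq 2x} \bigg| \sum_{n \leq y} d_k(n) \Big( c_q(n + h) - \frac{c_q(n) c_q(h)}{\varphi(q)} \Big) \bigg| \ll x^\eps \mathcal E.
  \end{equation}
  Let $\lambda$ be of type $(Q, x)$ with $Q \geq R$.
  If $1 \leq A \ll x^{1/3}$, then for any complex numbers $\alpha_a, \beta_b \ll x^\eps$,
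  \begin{equation} \label{eqn: second estimate}
    \sum_{a \asymp A} \, \sum_{b \asymp x/A} \alpha_a \beta_b \lambda(ab + h) \ll A^{-\frac12} x^{1 + \eps} + A^\frac38 x^{\frac78 + \frac\delta2 + \eps}.
  \end{equation}
  If $A, T \geq 1$ satisfy $T^4 A^2 \ll x$, and $\lambda'$ is of type $(Q', x/A)$ for some $Q'$, then for real $|\xi| \leq T$,
  \begin{equation} \label{eqn: third estimate}
    \sum_{a \asymp A} \bigg| \sum_b \lambda'(b) \lambda(ab + h) e\Big( \frac{\xi ab}x \Big) \bigg| \ll (TA)^\frac12 x^{\frac34 + \delta + \eps}.
  \end{equation}
\end{lemma}

The proof is given in Sections \ref{section: first estimate} and \ref{section: other estimates}.
We first deduce that each $\lambda = \lambda_Q$ satisfies
\begin{equation} \label{eqn: large moduli}
  \sum_{x < n \leq 2x} d_k(n) \lambda(n + h) \ll x^{1 - \delta + \eps}.
\end{equation}
Write $n = n_1 \cdots n_k$ and apply \eqref{eqn: partition} with $t = n_i$, noting that $\eta(2n_i) = 0$.
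This leaves $O(x^\eps)$ sums with weights $u(n_1/A_1) \cdots u(n_k/A_k)$, where we may assume that
\[ A_1 \geq \cdots \geq A_k \geq 1 \quad \text{and} \quad X := A_1 \cdots A_k \asymp x. \]
To remove the condition $x < n \leq 2x$, we use Dirichlet's integral in the form
\[ \one_{1 < t \leq 2} = \int_{-T}^T \kappa(\xi) e(\xi t) \, d\xi + O\Big( \frac1{1 + T|t - 1|} + \frac1{1 + T|t - 2|} \Big), \qquad \kappa(\xi) := \int_1^2 e(-\xi s) \, ds, \]
with $T = x^\delta$, and with either $t = n/x$ or $t = 1 + \log(n/x) / \log 2$.
For both choices the error term contributes $O(x^{1 + \eps} / T)$, and $\int_{-T}^T |\kappa(\xi)| \, d\xi \ll \log x$.
We may therefore replace the condition by a factor $e(\xi t)$ with $|\xi| \leq T$.

Suppose that some subproduct $A$ of $A_1 \cdots A_k$ lies in $[X^{2\delta}, X^{1/4}]$.
Let $a$ be the product of the corresponding $n_i$, and $b$ the product of the others.
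With the logarithmic choice of $t$, the factor $e(\xi t)$ is a function of $a$ times a function of $b$.
So \eqref{eqn: second estimate} applies and gives the bound $x^{1 - \delta + \eps}$, since $\frac3{32} + \frac78 + \frac\delta2 = 1 - \delta$.

Suppose that there is no such subproduct.
At most three of the $A_i$ exceed $X^{1/4}$, and each of the others is below $X^{2\delta}$.
The product of those others is also below $X^{2\delta}$, because their partial products cannot jump over $[X^{2\delta}, X^{4\delta}]$.
Hence $A_1 A_2 \geq X^{\frac23 (1 - 2\delta)}$, which means that $A := A_3 \cdots A_k \ll x^{13/36}$.
By \eqref{eqn: divisibility} with $c = n_2$,
\[ \sum_{n_1 n_2 = b} u\Big( \frac{n_1}{A_1} \Big) u\Big( \frac{n_2}{A_2} \Big) = \sum_{l \leq 2A_2} \frac{\lambda'_l(b)}l, \]
where $\lambda'_l$ is of type $(A_2/l, A_1 A_2)$, with $V(s, t) = u(s) u(t/s)$.
We now choose $t = n/x$ and apply \eqref{eqn: third estimate} with $a = n_3 \cdots n_k$, as we may since $T^4 A^2 \ll x^{29/36}$.
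The resulting exponent of $x$ is $\frac1{96} + \frac{13}{72} + \frac34 + \frac1{48} = \frac{277}{288} < 1 - \delta$.
This proves \eqref{eqn: large moduli}.

\subsection{The main term}

It remains to prove \eqref{eqn: dyadic} with $d^\sharp$ in place of $d$.
The following lemma removes common factors, both here and in Section \ref{section: first estimate}.

\begin{lemma} \label{lemma: common factors}
  For $g, r \geq 1$ there is a finitely supported function $\nu_{g, r}$ such that
  \[ d_k(gn) \one_{(n, r) = 1} = \sum_{lm = n} \nu_{g, r}(l) d_k(m) \quad \text{and} \quad \sum_l |\nu_{g, r}(l)| \ll (gr)^\eps. \]
\end{lemma}

\begin{proof}
  Define $\nu_{g, r}$ by $\sum_l \nu_{g, r}(l) l^{-s} = \zeta(s)^{-k} \sum_{(n, r) = 1} d_k(gn) n^{-s}$.
  This is an Euler product over the primes $p \mid gr$.
  If $p^v \parallel g$ and $z = p^{-s}$, the factor at $p$ is
  \[ (1 - z)^k d_k(p^v) \quad \text{if } p \mid r, \qquad (1 - z)^k \sum_{j \geq 0} d_k(p^{v + j}) z^j \quad \text{if } p \nmid r. \]
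  Since $d_k(p^{v + j})$ is a polynomial of degree $k - 1$ in $j$, both expressions are polynomials in $z$ of degree at most $k$, with coefficients $O((v + 1)^{k - 1})$.
  Multiplying over $p \mid gr$ gives the bound.
\end{proof}

By \eqref{eqn: first estimate}, \eqref{eqn: omega} and partial summation, we can replace $c_q(n + h)$ in $d^\sharp(n + h)$ by $c_q(n) c_q(h) / \varphi(q)$.
After that we use
\[ \omega\Big( \frac q{\sqrt{n + h}} \Big) = \log\frac n{q^2} + 2\gamma_0 + O\Big( \frac q{\sqrt x} + \frac{|h|}x \Big). \]
Up to the error in \eqref{eqn: dyadic}, the sum $\sum_{x < n \leq 2x} d_k(n) d^\sharp(n + h)$ thus equals
\begin{equation} \label{eqn: main term}
  \sum_{q \leq R} \frac{c_q(h)}{q \varphi(q)} \, \eta\Big( \frac{2q}R \Big) \sum_{x < n \leq 2x} d_k(n) c_q(n) \Big( \log\frac n{q^2} + 2\gamma_0 \Big).
\end{equation}

The elementary estimate in the Piltz divisor problem \cite[\S 12.1]{Tit86} reads
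\[ \sum_{n \leq y} d_k(n) = \int_0^y p_1(\log t) \, dt + O\big( y^{1 - \frac1k + \eps} \big), \]
where $p_1$ is a polynomial with leading term $z^{k - 1} / (k - 1)!$.
It holds trivially for $0 < y < 1$ as well.
Together with Lemma \ref{lemma: common factors} and the formula
\begin{equation} \label{eqn: Ramanujan sum}
  c_q(n) = \sum_{g \mid q} \mu(q/g) \, g \, \one_{g \mid n},
\end{equation}
it gives
\begin{equation} \label{eqn: Piltz}
  \sum_{n \leq y} d_k(n) c_q(n) = \int_0^y p_q(\log t) \, dt + O\big( q^{\frac1k + \eps} y^{1 - \frac1k + \eps} \big),
\end{equation}
where
\[ p_q(z) := \sum_{g \mid q} \mu(q/g) \sum_l \frac{\nu_{g, 1}(l)}l \, p_1(z - \log gl) \]
has coefficients $O(q^\eps)$.
We insert \eqref{eqn: Piltz} into \eqref{eqn: main term} by partial summation, with a total error $O(x^{1 - 1/k + \eps})$.
We then drop the weight $\eta(2q/R)$, which equals $1$ for $q \leq R/4$, and complete the sum over $q$, with an error $O(x^{1 + \eps} / R)$.
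This proves \eqref{eqn: dyadic} with
\[ \tilde P(z) := \sum_{q \geq 1} \frac{c_q(h)}{q \varphi(q)} \, p_q(z) (z + 2\gamma_0 - 2\log q). \]

Finally we check that the degree is exactly $k$.
The coefficient of $z^{k - 1}$ in $(k - 1)! \, p_q(z)$ is multiplicative in $q$, so the coefficient of $z^k$ in $(k - 1)! \, \tilde P(z)$ is an absolutely convergent Euler product.
By \eqref{eqn: Piltz}, its factor at $p$ is the mean value over $n$, with weights $d_k(n)$, of
\[ \sum_{j \geq 0} \frac{c_{p^j}(h) c_{p^j}(n)}{p^j \varphi(p^j)}. \]
If $p^v \parallel (h, n)$, the terms with $j \leq v$ add up to at least $1$, the term $j = v + 1$ is at least $-1/p$, and the rest vanish.
So every factor is positive, and the product is not zero.

\section{Proof of \eqref{eqn: first estimate}} \label{section: first estimate}

This is the usual argument for the Bombieri--Vinogradov theorem.
Observe that $c_q(n) c_q(h) / \varphi(q)$ is the average of $c_q(n + vh)$ over the units $v$ modulo $q$.
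For $s \mid q$ write $g = (s, h)$ and $s = gs'$.
Then
\[ \one_{s \mid n + vh} = \frac{\one_{g \mid n}}{\varphi(s')} \sum_{\chi \bmod s'} \chi(n/g) \overline\chi(-vh/g), \]
and averaging over $v$ leaves only the principal character $\chi_0$.
By \eqref{eqn: Ramanujan sum}, the sum over $n$ in \eqref{eqn: first estimate} is therefore bounded by
\[ \sum_{s \mid q} \frac s{\varphi(s')} \sum_{\substack{\chi \bmod s' \\ \chi \neq \chi_0}} \bigg| \sum_{n \leq y/g} d_k(gn) \chi(n) \bigg|. \]
If $\chi$ is induced by the primitive character $\chi^*$ of conductor $f > 1$, and $s' = fr$, then $\chi(n) = \chi^*(n) \one_{(n, r) = 1}$.
Lemma \ref{lemma: common factors} removes $g$ and $r$ from the inner sum at the cost of a factor $x^\eps$.
As $\varphi(s') \geq \varphi(f) \varphi(r)$, the sums over $q/s$, over $g \mid h$ and over $r$ cost another $x^\eps$.
It is thus enough to show, for $1 \leq C \leq R$, that
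\begin{equation} \label{eqn: character sum}
  \frac1C \sum_{C < f \leq 2C} \ \sideset{}{^*}\sum_{\chi \bmod f} \max_{y \leq 2x} \bigg| \sum_{n_1 \cdots n_k \leq y} \chi(n_1 \cdots n_k) \bigg| \ll x^\eps \mathcal E,
\end{equation}
where the star indicates primitive characters.

We restrict the variables to dyadic ranges $A_i \leq n_i < 2A_i$, with $M := A_1$ the largest of the $A_i$, and put $N := A_2 \cdots A_k$.
Then $MN \leq 2x$ and $N \ll x^{1 - 1/k}$.
By the P\'olya--Vinogradov inequality \cite[Ch.~23]{Dav00}, the sum of $\chi$ over any interval is $O(f^{1/2} \log f)$.
Applied to $n_1$, this bounds our part of \eqref{eqn: character sum} by
\[ x^\eps C^\frac32 N, \]
which suffices if $C \leq x^{2/(5k)}$ or $N \leq x^{2\delta}$.

Otherwise we use the large sieve in the form \cite[Ch.~28]{Dav00}
\[ \sum_{f \leq C} \frac f{\varphi(f)} \sideset{}{^*}\sum_{\chi \bmod f} \max_y \bigg| \sum_{\substack{m \leq M, \, n \leq N \\ mn \leq y}} \alpha_m \beta_n \chi(mn) \bigg| \ll (M + C^2)^\frac12 (N + C^2)^\frac12 \|\alpha\|_2 \|\beta\|_2 \log 2MN, \]
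valid for all $C, M, N \geq 1$ and all complex $\alpha_m$, $\beta_n$.
With $m = n_1$ and $n = n_2 \cdots n_k$ it gives the bound
\[ x^\eps \Big( C x^\frac12 + \frac x{N^{1/2}} + (xN)^\frac12 + \frac xC \Big) \ll x^\eps \mathcal E. \]
This proves \eqref{eqn: first estimate}.

\section{Proof of \eqref{eqn: second estimate} and \eqref{eqn: third estimate}} \label{section: other estimates}

Both estimates follow from one bound for correlations.

\begin{lemma} \label{lemma: correlation}
  Let $a_1, a_2 \geq 1$ and $h_1, h_2$ be integers.
  Set $r := (a_1, a_2)$ and $a_i' := a_i / r$, and assume that $H := a_2' h_1 - a_1' h_2 \neq 0$.
  Let $B, T \geq 1$ satisfy $T^4 a_1 a_2 \ll B$, and let $\lambda_i$ be of type $(Q_i, a_i B)$.
  Then, for real $|\xi| \leq T$,
  \begin{multline*}
    \sum_{b \in \Z} \lambda_1(a_1 b + h_1) \lambda_2(a_2 b + h_2) e\Big( \frac{\xi b}B \Big) \\
    \ll (B|H|)^\eps \frac{(a_1 B)^{1/2}}{Q_1} \, r \, (H, a_1 a_2)^\frac14 \, T^\frac12 (a_1 a_2)^\frac14 B^\frac34.
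  \end{multline*}
\end{lemma}

In both applications $\lambda_1 = \lambda$ and $a_1 B \asymp x$, so that $(a_1 B)^{1/2} / Q_1 \ll x^\delta$.
For \eqref{eqn: third estimate} we take $(a_1, h_1) = (a, h)$, $(a_2, h_2) = (1, 0)$ and $B = x/a$.
The sum over $b$ is then $\ll (h, a)^{1/4} (T/a)^{1/2} x^{3/4 + \delta + \eps}$, and it only remains to sum over $a$.

For \eqref{eqn: second estimate} we put $B = x/A$.
By Cauchy--Schwarz, the square of its left hand side is
\[ \ll x^\eps B \sum_{a_1, a_2 \asymp A} \bigg| \sum_{b \in \Z} \lambda(a_1 b + h) \lambda(a_2 b + h) \bigg|. \]
The terms with $a_1 = a_2$ contribute $O(x^{2 + \eps} / A)$.
To the others we apply Lemma \ref{lemma: correlation} with $T = 1$ and $H = h(a_2' - a_1')$.
Since $a_2' - a_1'$ is coprime to $a_1' a_2'$, we have $(H, a_1 a_2) \leq (h, a_1) (h, a_2) (a_2' - a_1', r)^2$.
Bounding the geometric mean of these four factors by their sum, we get
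\begin{align*}
  \sum_{a_1 \neq a_2} r \, (H, a_1 a_2)^\frac14 &\ll \sum_{a_1 \asymp A} (h, a_1) \sum_{a_2 \asymp A} (a_1, a_2) + \sum_{r \ll A} r \sum_{\substack{a_1', a_2' \ll A/r \\ a_1' \neq a_2'}} (a_2' - a_1', r) \\
  &\ll x^\eps A^2.
\end{align*}
So the terms with $a_1 \neq a_2$ contribute $\ll x^{\delta + \eps} A^{5/2} B^{7/4} = A^{3/4} x^{7/4 + \delta + \eps}$, and \eqref{eqn: second estimate} follows.

The rest of the section proves Lemma \ref{lemma: correlation}.

\subsection{The generating function of $\lambda$}

Let $G := \SL(\R)$ act on row vectors from the right, and write
\[ \mn(t) := \mat 1t01, \quad \bar\mn(t) := \mat 10t1, \quad \ma(y) := \mat{y^{-1/2}}00{y^{1/2}}, \]
so that
\begin{equation} \label{eqn: commutation}
  \ma(y) \mn(t) = \mn(t/y) \ma(y) \quad \text{and} \quad \bar\mn(t) \ma(y) = \ma(y) \bar\mn(t/y).
\end{equation}
The matrices with a given bottom row $v \in \R^2 \setminus \{0\}$ form a coset $\{ \mn(t) g : t \in \R \}$, and $dg = dt \, dv$ is a two-sided Haar measure on $G$.
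With $\Gamma_\infty := \{ \mn(l) : l \in \Z \}$, the bottom row identifies $\Gamma_\infty \backslash \SL(\Z)$ with the set of primitive vectors in $\Z^2$.

For any $g \in G$ and $z > 0$ we have
\begin{equation} \label{eqn: lattice points}
  \#\{ v \in \Z^2 \text{ primitive} : |vg| \leq z \} \leq \max(2, 2\pi z^2).
\end{equation}
Indeed, the vectors $vg$ point in distinct directions and come in opposite pairs.
If there are more than two, then neighbouring ones span with the origin non-overlapping triangles inside the disc, each of area at least $1/2$.

Given $T \geq 1$, define for smooth functions $F$ on $G$
\[ D_1 F(g) := \frac d{ds} F\big( g \, \bar\mn(s/T^2) \big) \Big|_{s = 0}, \qquad D_2 F(g) := \frac d{ds} F\big( g \, \ma(e^{s/T}) \big) \Big|_{s = 0}, \]
and let $\mathcal D := \{ 1, D_1, D_2, D_1 D_2 \}$.
These operators commute with left translations.

\begin{lemma} \label{lemma: generating function}
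  Let $\lambda$ be of type $(Q, X)$, and let $|\xi| \leq T$.
  There is a smooth function $\phi$ on $\SL(\Z) \backslash G$ such that
  \[ \sum_m \lambda(m) e\Big( \frac{\xi m}X \Big) e(mt) = X^\frac12 \phi\big( \mn(t) \ma(X) \big) \quad \text{for} \quad t \in \R, \]
  and such that, for all $D \in \mathcal D$,
  \[ \sup |D\phi| \ll \frac{X^{1/2}}Q \quad \text{and} \quad \int_{\SL(\Z) \backslash G} |D\phi|^2 \, dg \ll 1. \]
\end{lemma}

\begin{proof}
  Let $\rho := Q / X^{1/2} \ll 1$ and
  \[ f(v_1, v_2) := \int V(v_1, v_1 z) e(z v_2) \, dz. \]
  This is a Schwartz function on $\R^2$ with bounded seminorms, and it vanishes for $v_1 \leq 0$.
  We take for $\phi$ the incomplete Eisenstein series
  \[ \phi(g) := \frac1\rho \sum_{v \in \Z^2 \text{ primitive}} f\Big( \frac{v g \, \mn(\xi)}\rho \Big). \]
  Opening $c_q(m)$ and applying Poisson summation in $m$ gives
  \begin{align*}
    \sum_m \lambda(m) e(mt) &= \sum_{q \geq 1} \sum_{\substack{l \in \Z \\ (l, q) = 1}} \frac Xq \int V\Big( \frac qQ, z \Big) e\Big( zX \Big( t + \frac lq \Big) \Big) \, dz \\
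    &= \frac XQ \sum_{(q, l) \text{ primitive}} f\Big( \frac qQ, \frac{X (qt + l)}Q \Big).
  \end{align*}
  The argument of $f$ is $(q, l) \mn(t) \ma(X) / \rho$.
  Replacing $t$ by $t + \xi/X$ and using \eqref{eqn: commutation}, we obtain the stated identity.

  By \eqref{eqn: lattice points} and the decay of $f$ we have $\sup |\phi| \ll 1/\rho$.
  Unfolding gives
  \[ \int_{\SL(\Z) \backslash G} |\phi| \, dg \leq \frac1\rho \int_{\R^2} |f(v/\rho)| \, dv \ll \rho, \]
  and the product of these two bounds is the $L^2$-bound for $\phi$.
  Finally, applying $D_j$ to $\phi$ replaces $f(v)$ by its derivative in the direction $v Z_j$, where
  \[ Z_1 = \frac1{T^2} \mat{-\xi}{-\xi^2}1\xi, \qquad Z_2 = \frac1{2T} \mat{-1}{-2\xi}01. \]
  These matrices have bounded entries, so the new function is again Schwartz with bounded seminorms, and the same estimates hold.
\end{proof}

\subsection{Fourier coefficients along a horocycle}

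For positive integers $r \mid L$ let
\[ \Gamma := \left\{ \mat abcd \in \SL(\Z) : L \mid c, \ a \equiv d \equiv 1 \bmod r \right\}. \]
Its index in $\SL(\Z)$ is $\varphi(r) L \prod_{p \mid L} (1 + 1/p) \ll r L^{1 + \eps}$.

\begin{lemma} \label{lemma: horocycle}
  Let $F$ be a smooth function on $\Gamma \backslash G$ such that $DF$ is bounded for $D \in \mathcal D$.
  For $U \geq 1$ and any integer $H \neq 0$,
  \begin{multline*}
    \bigg| \int_0^1 F\big( \mn(t) \ma(U) \big) e(-Ht) \, dt \bigg|^2 \\
    \ll (U|H|)^\eps \bigg( \frac{T^3}U + \frac{T (H, L)^{1/2}}{L U^{1/2}} \bigg) \sum_{D \in \mathcal D} \int_{\Gamma \backslash G} |DF|^2 \, dg.
  \end{multline*}
\end{lemma}

\begin{proof}
  Put $W_F(g) := \int_0^1 F(\mn(t) g) e(-Ht) \, dt$.
  Then $W_F(\mn(t) g) = e(Ht) W_F(g)$, so $|W_F(g)|$ depends only on the bottom row $v$ of $g$.
  We first pass from the point $v = (0, \sqrt U)$ to an average over the rectangle
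  \[ \mathcal R := \big[ 0, \sqrt U / T^2 \big] \times \big[ \sqrt U, \sqrt U (1 + 1/T) \big], \qquad |\mathcal R| = U / T^3. \]
  For this we apply the elementary inequality
  \[ |w(0, 0)| \leq \int_0^1 \!\! \int_0^1 \big( |w| + |\partial_s w| + |\partial_y w| + |\partial_s \partial_y w| \big) \, ds \, dy \]
  to $w(s, y) := W_F\big( \ma(U) \bar\mn(s/T^2) \ma(e^{y/T}) \big)$.
  By \eqref{eqn: commutation}, $\partial_y$ and $\partial_s$ act on $F$ as $D_2$ and $e^{-y/T} D_1$.
  The bottom row of the argument is $\sqrt U ( s T^{-2} e^{-y/(2T)}, e^{y/(2T)} )$, and this maps the unit square injectively into $\mathcal R$ with Jacobian $|\mathcal R| / 2$.
  Hence
  \[ |W_F(\ma(U))| \leq \frac2{|\mathcal R|} \sum_{D \in \mathcal D} \int_{\mathcal R} |W_{DF}| \, dv. \]
  It is now enough to prove that every bounded continuous $F$ on $\Gamma \backslash G$ satisfies
  \begin{equation} \label{eqn: average}
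    \bigg( \int_{\mathcal R} |W_F| \, dv \bigg)^2 \ll (U|H|)^\eps |\mathcal R| \bigg( 1 + \frac{(H, L)^{1/2} U^{1/2}}{L T^2} \bigg) \int_{\Gamma \backslash G} |F|^2 \, dg.
  \end{equation}

  Let $\psi(g) := W_F(g) / |W_F(g)|$ if the bottom row of $g$ lies in $\mathcal R$ and $W_F(g) \neq 0$, and let $\psi(g) := 0$ otherwise.
  Then $\psi(\mn(t) g) = e(Ht) \psi(g)$.
  The Poincar\'e series
  \[ P(g) := \sum_{\gamma \in \Gamma_\infty \backslash \Gamma} \psi(\gamma g) \]
  has $O(U)$ non-zero terms by \eqref{eqn: lattice points}, and unfolding gives
  \[ \int_{\Gamma \backslash G} F \overline P \, dg = \int_{\mathcal R} |W_F| \, dv \quad \text{and} \quad \int_{\Gamma \backslash G} |P|^2 \, dg = \int_{\Gamma_\infty \backslash G} P \overline\psi \, dg. \]
  By Cauchy--Schwarz, it remains to estimate the last integral.

  We insert the definition of $P$ and sort the $\gamma$ by their bottom rows $(c, d)$.
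  Those with $c = 0$ contribute at most $2|\mathcal R|$.
  For $c \neq 0$ we have
  \[ \mat abcd = \mn(a/c) \, \mw_c \, \mn(d/c) \quad \text{with} \quad \mw_c := \mat 0{-1/c}c0. \]
  Summing over $d$ in a fixed class modulo $c$ unfolds the integral to $G$.
  After the substitution $g \mapsto \mn(-d/c) g$, the terms with a given $c \equiv 0 \bmod L$ therefore contribute $K(c) I(c)$, where
  \[ K(c) := \sum_{\substack{d \bmod c, \ (d, c) = 1 \\ d \equiv 1 \bmod r}} e\Big( \frac{H (d + \overline d)}c \Big), \qquad I(c) := \int_G \psi(\mw_c g) \overline{\psi(g)} \, dg. \]
  We have $K(-c) = \overline{K(c)}$, and for $c > 0$ we can write $K(c)$ in terms of Kloosterman sums as
  \[ K(c) = \frac1r \sum_{j \bmod r} e(-j/r) \, S(H + jc/r, H; c). \]
  Weil's bound $|S(m, n; c)| \leq d(c) (m, n, c)^{1/2} c^{1/2}$, see \cite[Corollary 11.12]{IK04}, thus gives $K(c) \ll (H, c)^{1/2} |c|^{1/2 + \eps}$.

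  We bound $I(c)$ by the measure of the support of its integrand.
  If $g$ has top row $v'$ and bottom row $v$, then $\mw_c g$ has bottom row $cv'$, so both $v$ and $cv'$ must lie in $\mathcal R$.
  This forces $|c| = |\det(cv', v)| \leq 2U / T^2$.
  Moreover, $\mn(t)$ changes $v'$ to $v' + tv$, and the second coordinate of $c(v' + tv)$ confines $t$ to an interval of length at most $1 / (|c| T)$.
  Hence $|I(c)| \leq |\mathcal R| / (|c| T)$, and
  \[ \int_{\Gamma \backslash G} |P|^2 \, dg \ll |\mathcal R| \bigg( 1 + \frac{U^\eps}T \sum_{\substack{0 < c \leq 2U/T^2 \\ L \mid c}} \frac{(H, c)^{1/2}}{c^{1/2}} \bigg). \]
  Since $(H, c) \leq (H, L) (H, c/L)$, the sum is $\ll |H|^\eps (H, L)^{1/2} U^{1/2} / (LT)$.
  This proves \eqref{eqn: average}.
\end{proof}

\subsection{Proof of Lemma \ref{lemma: correlation}}

Call the sum in the lemma $\Sigma$, and set
\[ X_i := a_i B, \qquad L := a_1 a_2, \qquad U := LB/r = a_2' X_1 = a_1' X_2. \]
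Let $\phi_1$ be the function that Lemma \ref{lemma: generating function} attaches to $\lambda_1$ and $\xi$, and $\phi_2$ the one it attaches to $\lambda_2$ and $0$.
Write $S_i(t) := X_i^{1/2} \phi_i(\mn(t) \ma(X_i))$ for the two generating functions.

Since $a_1'$ and $a_2'$ are coprime, a pair of integers $(m_1, m_2)$ has the form $(a_1 b + h_1, a_2 b + h_2)$ with $b \in \Z$ if and only if
\[ a_2' m_1 - a_1' m_2 = H, \qquad m_1 \equiv h_1 \bmod r, \qquad m_2 \equiv h_2 \bmod r. \]
In that case $e(\xi b / B) = e(\xi m_1 / X_1) e(-\xi h_1 / X_1)$.
Detecting the three conditions by additive characters, we find integers $j_1$, $j_2$ such that
\[ |\Sigma| \leq \bigg| \int_0^1 S_1\Big( a_2' t + \frac{j_1}r \Big) \overline{S_2\Big( a_1' t + \frac{j_2}r \Big)} e(-Ht) \, dt \bigg|. \]
By \eqref{eqn: commutation}, the product $S_1 \overline{S_2}$ here equals $(X_1 X_2)^{1/2} F(\mn(t) \ma(U))$, where
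\[ F(g) := \phi_1(\sigma_1 g) \overline{\phi_2(\sigma_2 g)}, \qquad \sigma_1 := \mn(j_1/r) \ma(1/a_2'), \qquad \sigma_2 := \mn(j_2/r) \ma(1/a_1'). \]

This function is invariant under $\Gamma$.
Indeed, with $\tau := j_1 / r$ and $c' := c / a_2'$,
\[ \sigma_1 \mat abcd \sigma_1^{-1} = \mat{a + \tau c'}{a_2' b + \tau (d - a) - \tau^2 c'}{c'}{d - \tau c'}. \]
For an element of $\Gamma$ we have $r^2 \mid c'$ and $r \mid d - a$, so this matrix lies in $\SL(\Z)$.
The same holds for $\sigma_2$.

Conjugation preserves covolume, so $\sigma_2 \Gamma \sigma_2^{-1}$ has the same index in $\SL(\Z)$ as $\Gamma$.
We expand $DF$ by the product rule, and use the supremum bound of Lemma \ref{lemma: generating function} for $\phi_1$ and the $L^2$-bound for $\phi_2$.
This gives
\[ \int_{\Gamma \backslash G} |DF|^2 \, dg \ll \frac{X_1}{Q_1^2} \, r L^{1 + \eps} \quad \text{for} \quad D \in \mathcal D. \]
Since $X_1 X_2 = LB^2$, Lemma \ref{lemma: horocycle} now yields
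\[ |\Sigma|^2 \ll (B|H|)^\eps \frac{X_1}{Q_1^2} \Big( r^2 T^3 L B + r^\frac32 (H, L)^\frac12 T L^\frac12 B^\frac32 \Big). \]
The assumption $T^4 L \ll B$ gives $T^3 L B \ll T L^{1/2} B^{3/2}$.
This proves Lemma \ref{lemma: correlation}, and with it Theorem \ref{thm: main theorem}. \qed

\end{document}
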